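\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\Gamma}
\newcommand{\s}{\sigma}
\newcommand{\surj}{\twoheadrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Epi}{Epi}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{Counting homomorphisms onto arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

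\begin{abstract}
We give a formula for the number of epimorphisms from a finitely generated group $G$ to an arbitrary finite group $\G$, extending the formula of Matei and Suciu for solvable $\G$. The ingredients are twisted cohomology groups of $G$ and almost simple quotients of finite-index subgroups of $G$. We also classify and count the subgroups of index less than $2^n/n^{46}$ in the braid group $B_n$, a range which is optimal up to the polynomial factor. For large $n$, this proves the conjecture of Matei and Suciu on the subgroup growth of $B_n$ for all indices below $\binom n2$. Their conjecture on solvable quotients of $B_3$ and $B_4$ is shown to be false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite quotients}
Let $G$ be a finitely generated group and $\G$ a finite group. The Hall invariant $\delta_\G(G)=\abs{\Epi(G,\G)}/\abs{\Aut\G}$ counts the normal subgroups of $G$ with quotient $\G$. For the free group $F_n$, P.~Hall \cite{Ha} computed it by M\"obius inversion over all subgroups of $\G$. Gasch\"utz \cite{Ga} found that, for solvable $\G$, the answer is a product of explicit factors, one for each chief factor of $\G$.

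Matei and Suciu \cite{MS} replaced $F_n$ by any finitely presented group, keeping $\G$ solvable. Their main theorem counts the surjective lifts of an epimorphism through one abelian chief factor, in terms of twisted cohomology. Our first aim is to remove the solvability hypothesis.

\subsection{Gasch\"utz' formula for all finite groups}
Let $E$ be a minimal normal subgroup of $\G$, and put $B=\G/E$. To each epimorphism $\rho\colon G\surj B$ we attach an integer $\Lambda(G,\rho)$.

If $E$ is abelian, let $\chi\in H^2(B,E)$ be the class of the extension. Put $\epsilon_\chi(\rho)=1$ if $\rho^*\chi=0$, and $\epsilon_\chi(\rho)=0$ otherwise. Set
\[
\Lambda(G,\rho)=\epsilon_\chi(\rho)\abs{Z^1_\rho(G,E)}.
\]

If $E$ is not abelian, it is a product of $t$ conjugates of a non-abelian simple group $S$, which we identify with $\Inn S$. The subgroup $P=N_\G(S)/E$ has index $t$ in $B$, and conjugation gives a homomorphism $\psi\colon P\to\Out S$. Let $\mathcal C$ be the set of pairs $(C,\theta)$, where $P\le C\le B$ and $\theta\colon C\to\Out S$ is a homomorphism extending $\psi$. For a finitely generated group $H$ and a homomorphism $\theta\colon H\to \Out S$, let $e(H,\theta)$ be the number of homomorphisms $H\to\Aut S$ which lift $\theta$ and whose image contains $S$. Writing $\mu$ for the M\"obius function of a subgroup lattice, set
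\[
\Lambda(G,\rho)=\abs{S}^{t-1}\sum_{(C,\theta)\in\mathcal C}\mu(P,C)\,e\big(\rho^{-1}(C),\theta\rho\big).
\]

\begin{mthm}\label{thm:main}
Let $G$ be a finitely generated group, $\G$ any finite group, $E$ a minimal normal subgroup of $\G$, and $B=\G/E$. Each epimorphism $\rho\colon G\surj B$ has exactly $\Lambda(G,\rho)-\Lambda(B,\id)$ surjective lifts to $\G$. Hence
\[
\abs{\Epi(G,\G)}=\sum_{\rho\in\Epi(G,B)}\big(\Lambda(G,\rho)-\Lambda(B,\id)\big).
\]
\end{mthm}

For solvable $\G$, inserting Gasch\"utz' value for the number of complements $\Lambda(B,\id)$ gives Theorem~1 of \cite{MS}. The new case is the non-abelian one. There, lifts to $\G$ are counted by epimorphisms from subgroups of index at most $t$ in $G$ onto groups between $S$ and $\Aut S$. Some input of this kind is unavoidable, since $\G$ may itself be simple. In Theorem~\ref{thm:socle} we go on to lift through the whole socle of $\G$ in one step, by a product formula.

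\subsection{Eulerian functions}
Earlier work on non-abelian chief factors has concentrated on $G=F_n$. In that case the number of surjective lifts, divided by $\abs{E}^n$, is a Dirichlet polynomial in $n$. Detomi and Lucchini \cite{DL} reduced its computation to the monolithic group $\G/C_\G(E)$. Jim\'enez-Seral \cite{JS} expressed the coefficients of index not divisible by $\abs S$ in terms of an almost simple group. Corollary~\ref{cor:euler} gives all the coefficients; those found in \cite{JS} come from the summand with $C=P$.

The tools in the proof of Theorem~\ref{thm:main} are classical. We use a non-abelian form of Shapiro's lemma, as in Gross and Kov\'acs \cite{GK}, and the link between diagonal subgroups and overgroups of $P$, as in Aschbacher and Scott \cite{AS}.

\subsection{Braid groups}
The paper \cite{MS} ends with two conjectures on the braid groups $B_n$. The first says that $\delta_\G(B_3)\le2$ and $\delta_\G(B_4)\le 3$ for all finite solvable $\G$. In Section~\ref{sec:b3} we show that both invariants are unbounded.

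The second concerns the number $a_k(B_n)$ of subgroups of index $k$. It predicts that, for large $n$, this number is $1$ if $n\nmid k$, and is $c(k/n)\,n+1$ if $n\mid k$, for some function $c$. Lin's results \cite{Lin} confirm this for $k\le 2n$. Ferman, Nowik, Schwartz and Teicher \cite{FNST} constructed permutation representations of each degree $mn$, and proved partial classification results under hypotheses on the supports of the generators. They also showed that the conjecture can fail at $k=\binom n2$. We know of no earlier determination of $a_k(B_n)$, for general $n$, beyond $k=2n$.

We treat an exponential range. View $B_n$ as the mapping class group of a disc with punctures $1,\dots,n$, and write $\s_a$ for the half twist along an arc $a$ joining two punctures. For a set $U$ of punctures, let $B_U$ be the group of braids preserving $U$. Let $N_U\triangleleft B_U$ be generated by the elements $\s_a^{-1}\s_b$, where $a$ and $b$ have all their endpoints in $U$. Finally, put $W_d=\Z\times(\Z^d\rtimes B_d)$, with $B_d$ permuting the coordinates of $\Z^d$.

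\begin{mthm}\label{thm:braid}
Let $n\ge2$ and $k<2^n/n^{46}$. For each subgroup $H$ of index $k$ in $B_n$, there is a unique set $U$ of at least $n/2+1$ punctures with $N_U\le H\le B_U$. Moreover, $B_U/N_U\cong W_{n-\abs U}$. Consequently,
\[
a_k(B_n)=\sum_{d}\binom nd\, a_{k/\binom nd}(W_d),
\]
the sum being over those $0\le d\le n/2-1$ for which $\binom nd$ divides $k$.
\end{mthm}

In particular, the conjecture holds for $n\ge500$ and all $k<\binom n2$, with $c(m)$ the sum of the divisors of $m$ (Corollary~\ref{cor:conj}). The bound $2^n/n^{46}$ cannot be raised to $2^n+1$ (Example~\ref{ex:sharp}), but we have not determined the exact threshold. The proof of Theorem~\ref{thm:braid} is independent of Theorem~\ref{thm:main}.

\section{Lifting through a chief factor}\label{sec:lift}

In this section we prove Theorem~\ref{thm:main}. Fix $\rho\colon G\surj B$, put $K=\ker\rho$, and let $\ell_\G(\rho)$ be the number of surjective lifts of $\rho$. Any lift $\lambda\colon G\to\G$ satisfies $\lambda(G)\cap E=\lambda(K)$. Thus $\lambda$ is onto if and only if $\lambda(K)=E$.

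\subsection{Abelian factors}
Here the argument of \cite[\S4]{MS} applies unchanged. Lifts exist if and only if $\rho^*\chi=0$, and then $Z^1_\rho(G,E)$ permutes them simply transitively. So there are $\Lambda(G,\rho)$ lifts. The subgroup $\lambda(K)$ is a $B$-submodule of $E$, hence is trivial or equal to $E$. The lifts which kill $K$ correspond to the lifts of $\id_B$, and there are $\Lambda(B,\id)$ of these.

\subsection{Non-abelian factors}
Write $E=S_1\times\dots\times S_t$, with $S_1=S$. Through $\rho$, the group $G$ permutes the $S_i$ transitively, and the stabilizer of $S$ is $H=\rho^{-1}(P)$. Choose $g_1=1,g_2,\dots,g_t\in G$, with $g_i$ carrying $S$ to $S_i$. A lift $\lambda$ makes $H$ act on $S$ by conjugation. This gives a homomorphism $f_\lambda\colon H\to\Aut S$ lifting $\psi\rho$.

\begin{lemma}\label{lem:shapiro}
Each lift $f\colon H\to\Aut S$ of $\psi\rho$ equals $f_\lambda$ for exactly $\abs S^{t-1}$ lifts $\lambda$ of $\rho$.
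\end{lemma}

\begin{proof}
Since $E$ has trivial center, $\G$ is the fiber product of $B$ and $\Aut E$ over $\Out E$. So the lifts of $\rho$ correspond to the actions of $G$ on $E$ which induce the given outer action.

An action permuting the $S_i$ in the given way is determined by $f\colon H\to\Aut S$, together with the isomorphisms $\alpha_i\colon S\to S_i$ induced by the $g_i$. Indeed, if $gg_i=g_jh$ with $h\in H$, then $g$ maps $S_i$ to $S_j$ by $\alpha_jf(h)\alpha_i^{-1}$. Conversely, this rule defines an action for any $f$ and any $\alpha_1=\id,\alpha_2,\dots,\alpha_t$. Now read the rule modulo inner automorphisms. The outer action is the given one if and only if $f$ lifts $\psi\rho$ and each $\alpha_i$ lies in a prescribed class modulo $\Inn S$. This leaves $\abs S$ choices for each $i\ge2$.
\end{proof}

We recall a lemma of Hall \cite{Ha}: finitely many epimorphisms from a group onto non-abelian finite simple groups combine to an epimorphism onto the product if and only if their kernels are pairwise distinct. For $f$ as above, put $M_f=K\cap\ker f$. This is a normal subgroup of $H$.

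\begin{lemma}\label{lem:onto}
A lift $\lambda$ is onto if and only if $f=f_\lambda$ satisfies $f(K)=S$ and $N_G(M_f)=H$.
\end{lemma}

\begin{proof}
The first coordinate of $\lambda|_K\colon K\to S_1\times\dots\times S_t$ is $f|_K$. The $i$-th coordinate is $x\mapsto\alpha_if(g_i^{-1}xg_i)$, with kernel $g_iM_fg_i^{-1}$. All coordinates are onto precisely when $f(K)=S$. The kernels are pairwise distinct precisely when $N_G(M_f)=H$. Now apply Hall's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for non-abelian $E$]
Let $\mathcal F$ be the set of lifts $f\colon H\to\Aut S$ of $\psi\rho$ with $f(K)=S$. The subgroups of $G$ containing $H$ are the groups $H_C=\rho^{-1}(C)$, for $P\le C\le B$. Let $w(C)$ be the number of $f\in\mathcal F$ for which $H_C$ normalizes $M_f$. By the two lemmas and M\"obius inversion,
\begin{equation}\label{eq:inv}
\ell_\G(\rho)=\abs S^{t-1}\sum_{P\le C\le B}\mu(P,C)\,w(C).
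\end{equation}

Let $f\in\mathcal F$. We claim that $H_C$ normalizes $M_f$ if and only if $f$ extends to a homomorphism $\tilde f\colon H_C\to\Aut S$, and that the extension is then unique. If $\tilde f$ exists, then $M_f=K\cap\ker\tilde f$ is normal in $H_C$. Moreover, $\tilde f(g)$ must be the automorphism $f(x)\mapsto f(gxg^{-1})$ of $S$, where $x\in K$. Conversely, if $H_C$ normalizes $M_f$, this rule is well defined and gives an extension. The claim follows.

The composite of $\tilde f$ with $\Aut S\to\Out S$ kills $K$, so it equals $\theta\rho$ for a unique $\theta$ with $(C,\theta)\in\mathcal C$. Thus $w(C)$ is the sum, over these $\theta$, of the number of lifts $\tilde f$ of $\theta\rho$ with $\tilde f(K)=S$.

Fix $\theta$, and let $\tilde f$ be any lift of $\theta\rho$ whose image contains $S$. Then $\tilde f(K)$ is a normal subgroup of $S$, so it is $1$ or $S$. The lifts with $\tilde f(K)=1$ factor through $C$, and there are $e(C,\theta)$ of them. Hence
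\[
w(C)=\sum_{\theta}\big(e(H_C,\theta\rho)-e(C,\theta)\big).
\]
Substituting in \eqref{eq:inv} gives $\ell_\G(\rho)=\Lambda(G,\rho)-\Lambda(B,\id)$.
\end{proof}

\section{Product formulas}\label{sec:prod}

We now combine several chief factors, first for arbitrary $G$, then for free groups.

\subsection{Lifting through the socle}
Let $N=E_1\times\dots\times E_m$ be a direct product of minimal normal subgroups of $\G$, for instance the socle. Put $B=\G/N$, and fix $\rho\colon G\surj B$, with kernel $K$. The group $\G$ is the fiber product over $B$ of the extensions $\G_i=\G/\prod_{j\ne i}E_j$.

Let $V$ run through the $B$-module types of the abelian $E_i$, and let $m_V$ be the multiplicity of $V$. The classes of the corresponding extensions span a subspace of $H^2(B,V)$ over the field $F_V=\End_B(V)$; let $v_V$ be its dimension. Put $\epsilon_V=1$ if $\rho^*$ kills this subspace, and $\epsilon_V=0$ otherwise. Set $z_V=|Z^1_\rho(G,V)|$ and $c_V=|Z^1(B,V)|$.

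Let $\Delta$ run through the isomorphism types, over $B$, of the $\G_i$ with $E_i$ non-abelian, and let $m_\Delta$ be the multiplicity of $\Delta$. Let $\gamma_\Delta$ be the number of automorphisms of $\Delta$ over $B$. The number $\ell_\Delta(\rho)$ is given by Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:socle}
The number of epimorphisms $G\surj\G$ lifting $\rho$ is
\[
\prod_V\Big[\epsilon_V\,z_V^{v_V}\prod_{j=0}^{m_V-v_V-1}\big(z_V-c_V\abs{F_V}^j\big)\Big]\cdot
\prod_\Delta\prod_{j=0}^{m_\Delta-1}\big(\ell_\Delta(\rho)-j\gamma_\Delta\big).
\]
\end{theorem}

For free groups, products of this shape are due to Gasch\"utz \cite{Ga} and to Detomi and Lucchini \cite{DL}. Related counts for semisimple kernels appear in \cite{LW,SW}.

\begin{proof}
A lift $\lambda$ is a tuple of lifts $\lambda_i\colon G\to\G_i$, and is onto if and only if $\lambda(K)=N$. A submodule of a semisimple module is the sum of its isotypic parts, and the abelian and non-abelian parts of $N$ have no common non-trivial quotient. So it suffices to treat each $V$, and the non-abelian part, separately.

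Suppose $N=V^{m}$, and write $v=v_V$. Choose the decomposition of $N$ so that the classes $\chi_1,\dots,\chi_v$ are independent and the other $\chi_i$ vanish. Lifts exist if and only if $\epsilon_V=1$, and then there are $z_V$ choices for each $\lambda_i$. We have $\lambda(K)=N$ if and only if the maps $\lambda_i|_K\in\Hom_G(K,V)$ are independent over $F_V$. The transgression $\Hom_G(K,V)\to H^2(B,V)$ is $F_V$-linear and, with the appropriate sign convention, sends $\lambda_i|_K$ to $\chi_i$. Hence a linear relation can only involve the indices $i>v$. For these, $\lambda_i$ is given by a $1$-cocycle, and the cocycles vanishing on $K$ form the subspace $Z^1(B,V)$. So $\lambda_1,\dots,\lambda_v$ are arbitrary, and the remaining cocycles must be independent modulo $Z^1(B,V)$. This gives the factor in brackets.

Suppose all $E_i$ are non-abelian. If $\lambda_i$ is onto, the kernels of the simple coordinates of $\lambda_i|_K$ form one $G$-conjugacy class, with intersection $\ker\lambda_i$. By Hall's lemma, $\lambda$ is onto if and only if the $\lambda_i$ are onto and have pairwise distinct kernels. Two surjective lifts have the same kernel if and only if they differ by an isomorphism over $B$. This gives the remaining factors.
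\end{proof}

\subsection{Free groups}
For $S\le X\le\Aut S$, put
\[
\eta_X(m)=\sum_{Y\le X,\ YS=X}\mu(Y,X)\abs{Y\cap S}^m .
\]
For $(C,\theta)\in\mathcal C$, let $X_\theta$ be the preimage of $\theta(C)$ in $\Aut S$.

\begin{corollary}\label{cor:euler}
Let $1=\G_0<\G_1<\dots<\G_\nu=\G$ be a chief series of a finite group, and let $n\ge1$. Then $\abs{\Epi(F_n,\G)}$ is a product of $\nu$ factors, one for each minimal normal subgroup $E=\G_{i+1}/\G_i$ of $\G/\G_i$. If $E$ is abelian, with $c$ complements in $\G/\G_i$, the factor is $\abs E^n-c$. If $E\cong S^t$ is not abelian, then with $B=\G/\G_{i+1}$ the factor is
\[
\abs S^{t-1}\sum_{(C,\theta)\in\mathcal C}\mu(P,C)\Big(\eta_{X_\theta}\big(1+[B:C](n-1)\big)-e(C,\theta)\Big).
\]
\end{corollary}

\begin{proof}
In the abelian case, $\Lambda(F_n,\rho)=\abs E^n$. In the other case, $\rho^{-1}(C)$ is free of rank $m=1+[B:C](n-1)$. So $\theta\rho$ has $\abs{Y\cap S}^m$ lifts into each $Y\le X_\theta$ with $YS=X_\theta$, and M\"obius inversion gives $e(\rho^{-1}(C),\theta\rho)=\eta_{X_\theta}(m)$. In both cases the number of surjective lifts is independent of $\rho$. Induction on $\nu$ finishes the proof.
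\end{proof}

\begin{example}
Let $\G=S\wr\Z_p$, with $p$ prime. Then $P=1$ and $\Lambda(B,\id)=0$, so for every finitely generated $G$,
\[
\abs{\Epi(G,\G)}=\abs S^{p-1}\sum_{\rho\in\Epi(G,\Z_p)}\Big(\abs{\Epi(\ker\rho,S)}-\sum_{\theta\in\Hom(\Z_p,\Out S)}e(G,\theta\rho)\Big).
\]
Take $S=A_5$ and $p=2$. With $G=\G$ we get $\abs{\Aut\G}=60\cdot240$. Therefore
\[
2\,\delta_{A_5\wr\Z_2}(G)=\sum_{[G:H]=2}\delta_{A_5}(H)-a_2(G)\,\delta_{A_5}(G)-\delta_{S_5}(G).
\]
The classical values $\delta_{A_5}(F_3)=1668$, $\delta_{A_5}(F_2)=19$ and $\delta_{S_5}(F_2)=57$ give $\delta_{A_5\wr\Z_2}(F_2)=2445$.
\end{example}

\section{Solvable quotients of $B_3$ and $B_4$}\label{sec:b3}

The abelian case of Theorem~\ref{thm:main} is enough to refute the first conjecture of \cite{MS}.

\begin{proposition}
For each prime $r\equiv1\pmod 6$, there is a finite solvable group $\G$ with $\delta_\G(B_4)\ge\delta_\G(B_3)=(r-1)/3$.
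\end{proposition}

\begin{proof}
Let $B=\Z_r\rtimes\Z_6$, with faithful action. Choose a prime $p\equiv1\pmod r$, and let $E=\Z_p^6$ be induced from a non-trivial character of $\Z_r$. This $B$-module is faithful and absolutely irreducible, and it restricts to the regular representation of $\Z_6$. Put $\G=E\rtimes B$. Since $p\nmid\abs B$, we have $\Lambda(B,\id)=p^6$.

The center of $\G$ is trivial, so we may replace $B_3$ by its central quotient $G=\Z_2*\Z_3$. The group $B$ has $r$ involutions and $2r$ elements of order $3$. Two such elements generate $B$ unless they lie in one of the $r$ subgroups of order $6$. Hence $\abs{\Epi(G,B)}=2r(r-1)$. For each epimorphism, $Z^1(G,E)=Z^1(\Z_2,E)\oplus Z^1(\Z_3,E)$ has dimension $3+4$. Thus $\abs{\Epi(G,\G)}=2r(r-1)(p^7-p^6)$.

The epimorphisms $\G\surj B$ have kernel $E$, so they correspond to the elements $\alpha$ of $\Aut B=\Z_r\rtimes\Z_r^\times$. The relevant first cohomology group is $\Hom_B(E,E^\alpha)$. It has order $p$ for the $6r$ automorphisms with $E^\alpha\cong E$, and vanishes for the others. Thus $\abs{\Aut\G}=6r(p^7-p^6)$, and $\delta_\G(B_3)=(r-1)/3$. Finally, $B_3$ is a quotient of $B_4$.
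\end{proof}

Taking $r=13$ and $p=53$ violates both conjectured bounds.

\section{Finite-index subgroups of braid groups}\label{sec:braid}

In this section we prove Theorem~\ref{thm:braid}. The idea is to restrict a transitive action along the chain $B_n>B_{n-1}>\cdots$. If the conclusion of the theorem fails, the number of orbits nearly doubles at each step, and so the action has nearly $2^n$ points.

\subsection{Half twists}
Let $\s_1,\dots,\s_{n-1}$ be the Artin generators. For $l\le n$, put $B_l=\langle\s_1,\dots,\s_{l-1}\rangle$ and $B_l^+=\langle\s_{l+1},\dots,\s_{n-1}\rangle$. These two groups commute. For $i<q$, put
\[
\s_{i,q}=(\s_{q-1}\cdots\s_{i+1})\,\s_i\,(\s_{q-1}\cdots\s_{i+1})^{-1},\qquad y_{i,q}=\s_{i,q}^2 .
\]
The elements $\s_{i,q}$ and $\s_{j,q'}$ are half twists along disjoint arcs, and so commute, if $i<j<q'<q$ or $i<q<j<q'$.

Assume $l\ge5$. Then $B_l'$ is perfect \cite{GL}, and is generated by the elements $\s_i^{-1}\s_j$ with $i,j<l$. To see the latter, note that the group they generate is already generated by $\s_2^{-1}\s_4$ and the $\s_1^{-1}\s_j$ with $j\ge3$. Now $\s_1$ centralizes the $\s_1^{-1}\s_j$, and acts on $\s_2^{-1}\s_4$ as $\s_4^{-1}\s_1$ does. So this group is normal in $B_l$, and is therefore $B_l'$.

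Fix $q>l$ and write $y_i=y_{i,q}$. For $i<l$ and $j\le l$, the braid relations give
\begin{equation}\label{eq:artin}
\s_iy_i\s_i^{-1}=y_{i+1},\qquad \s_iy_{i+1}\s_i^{-1}=y_{i+1}^{-1}y_iy_{i+1},\qquad \s_iy_j=y_j\s_i\quad(j\ne i,i+1).
\end{equation}
Call an $s$-tuple \emph{admissible} (for $q$) if it is conjugate to $(y_1,\dots,y_s)$ under $B_l$. Part (a) of the next lemma is the familiar fact that braids implement order-preserving changes of indices; compare \cite{GoK}.

\begin{lemma}\label{lem:adm}
\begin{enumerate}
\item[(a)] If $i_1<\dots<i_s\le l$, then $(y_{i_1},\dots,y_{i_s})$ is admissible.
\item[(b)] Admissibility is preserved by deleting entries, and by replacing adjacent entries $(g,h)$ by $(h,h^{-1}gh)$ or by $(ghg^{-1},g)$.
\item[(c)] If $s\le l-2$, any two admissible $s$-tuples are conjugate under $B_l'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first and third relations in \eqref{eq:artin} allow us to move an index to a vacant neighboring position. This proves (a), and hence the statement on deletion. The two replacements are the effect of conjugating $(y_1,\dots,y_s)$ by $\s_i^{\pm1}$. For (c), observe that $\s_{l-1}$ centralizes $(y_1,\dots,y_s)$ and generates $B_l/B_l'$.
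\end{proof}

\begin{proposition}\label{prop:NU}
Let $U=\{1,\dots,l\}$, with $5\le l\le n$, and put $d=n-l$. Then $N_U$ is generated by $B_l'$ and the elements $y_{l-1,q}^{-1}\,y_{l,q}$, for $q>l$. Moreover, $B_U/N_U\cong W_d$.
\end{proposition}

\begin{proof}
Let $L$ be the group generated by the stated elements. By Lemma~\ref{lem:adm}(c), $L$ contains $g^{-1}h$ for every admissible pair $(g,h)$, and any one pair for each $q$ may be used in the generating set. In particular, $B_l$ normalizes $L$. By (b), $L$ also contains $gh^{-1}$. So, for fixed $q$, the elements $y_{1,q},\dots,y_{l,q}$ lie in one left coset of $L$, and also in one right coset.

Let $R$ be the kernel of the map $B_U\to B_d$ which forgets the strands in $U$. Then $B_U=R\rtimes B_l^+$, and Artin's combing of pure braids shows that $R$ is generated by $B_l$ and the $y_{i,q}$ with $i\le l<q$.

We claim that $L\triangleleft R$. Fix $q$, and let $x$ be a generator of $L$. By the remark on cosets, it is enough to find $i$ and $j$ with $y_{i,q}^{-1}\,x\,y_{i,q}\in L$ and $y_{j,q}\,x\,y_{j,q}^{-1}\in L$. There are four cases.
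\begin{itemize}
\item A generator of $B_l'$ as above involves at most four strands, so it commutes with some $y_{i,q}$.
\item For $q'>q$, take $x=y_{1,q'}^{-1}y_{2,q'}$. It commutes with $y_{l,q}$.
\item For $q'<q$, take $x=y_{l-1,q'}^{-1}y_{l,q'}$. It commutes with $y_{1,q}$.
\item For $q$ itself, take $x=y_2^{-1}y_3$. By (b), the pairs $(y_4^{-1}y_2y_4,\,y_4^{-1}y_3y_4)$ and $(y_1y_2y_1^{-1},\,y_1y_3y_1^{-1})$ are admissible. So we may take $i=4$ and $j=1$.
\end{itemize}
This proves the claim.

The group $R/L$ is generated by the class of $\s_1$ and one class $y_{i,q}L$ for each $q$. Any two of these have commuting representatives, so $R'\le L$. A half twist with endpoints in $U$ is conjugate to $\s_1$ under $B_U$, hence under $R$, since $B_l^+$ centralizes $\s_1$. So $N_U\le R'$. On the other hand, $B_l'\le N_U$, and modulo $N_U$ we have $y_2=\s_1y_1\s_1^{-1}\equiv\s_3y_1\s_3^{-1}=y_1$. So $L\le N_U$. Thus $L=N_U=R'$.

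There are $1+d$ natural homomorphisms $R\to\Z$: the exponent sum of the braid formed by the strands in $U$, and, for each $q>l$, the total linking number of strand $q$ with those strands. They are dual to our generators of $R/L$. Hence $R/L\cong\Z\times\Z^d$, with $B_l^+\cong B_d$ fixing the first coordinate and permuting the others.
\end{proof}

\subsection{Neutral sets}
Let $\Omega$ be a finite transitive $B_n$-set, with $k$ points. A set $U$ of at least five punctures is \emph{neutral} for $x\in\Omega$ if $N_U$ fixes $x$. Equivalently, the point $\s_ax$ is the same for all arcs $a$ with endpoints in $U$. If $U$ is neutral for $x$, then $gU$ is neutral for $gx$.

\begin{lemma}\label{lem:merge}
If $U$ and $U'$ are neutral for $x$, and $\abs{U\cap U'}\ge2$, then $U\cup U'$ is neutral for $x$.
\end{lemma}

\begin{proof}
Some arc has both endpoints in $U\cap U'$, so the two sets give the same point $\s_ax$. It remains to consider an arc $a$ from $i\in U\setminus U'$ to $i'\in U'\setminus U$. Choose an arc $b$ from $i$ to a puncture $j\in U\cap U'$, meeting $a$ only at $i$. Then $c=\s_b^{-1}(a)$ joins $j$ to $i'$, and $\s_a=\s_b\s_c\s_b^{-1}$. Choose an arc $e$ with endpoints in $U$, disjoint from $a\cup b$. Then $\s_e$ commutes with $\s_a$, $\s_b$ and $\s_c$, and so
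\[
\s_e^{-1}\s_a=(\s_e^{-1}\s_b)(\s_e^{-1}\s_c)(\s_e^{-1}\s_b)^{-1}.
\]
Each factor on the right fixes $x$.
\end{proof}

Call $\Omega$ \emph{standard} if some point, hence every point, has a neutral set of size at least $n/2+1$.

\begin{proposition}\label{prop:fix}
If $\Omega$ is not standard and $5\le l<n$, then $B_l'$ fixes at most $4nk\,2^{-l}$ points of $\Omega$.
\end{proposition}

\begin{proof}
We first count the points for which $U=\{1,\dots,l\}$ is neutral. Fix $x$, and choose $l$ distinct punctures at random, one after another. By Lemma~\ref{lem:merge}, the first two lie in at most one maximal neutral set for $x$. That set has size less than $n/2+1$. So, given that the punctures chosen so far lie in it, each later one does so with probability at most $1/2$. Thus the proportion of $l$-sets which are neutral for $x$ is at most $2^{2-l}$. Since $B_n$ is transitive on $l$-sets, double counting shows that $U$ is neutral for at most $2^{2-l}k$ points.

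By Proposition~\ref{prop:NU}, every other fixed point of $B_l'$ lies in one of the $n-l$ sets
\[
Y_q=\{x\in\Omega \mid B_l'\text{ fixes }x,\text{ and }y_{l-1,q}\,x\ne y_{l,q}\,x\}.
\]
It suffices to show that $\abs{Y_q}\le2^{2-l}k$. For a set $I$ of indices, let $y_I$ be the product of the $y_i=y_{i,q}$ with $i\in I$, in increasing order. We show that $(I,x)\mapsto y_Ix$ is injective, for $I\subseteq\{1,\dots,l-2\}$ and $x\in Y_q$.

Suppose $y_Ix=y_Jx'$. If $I=J$, then $x=x'$. Otherwise we may assume there is some $i\in I\setminus J$. Define increasing maps $\phi,\phi'$ on $I\cup J$ as follows. Both send $j$ to $j$ if $j<i$, and to $j+1$ if $j>i$, while $\phi(i)=i$ and $\phi'(i)=i+1$. By Lemma~\ref{lem:adm}(a,c), each of these changes of indices is induced by conjugation by an element of $B_l'$. Such elements fix $x$ and $x'$, and $\phi(J)=\phi'(J)$. Hence
\[
y_{\phi(I)}\,x=y_{\phi(J)}\,x'=y_{\phi'(I)}\,x .
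\]
Cancelling the common initial factors gives $y_iwx=y_{i+1}wx$, where $w$ is an increasing product of elements $y_j$ with $j>i+1$. By Lemma~\ref{lem:adm}(a,b), the pair $(w^{-1}y_iw,\,w^{-1}y_{i+1}w)$ is admissible. Its two entries send $x$ to the same point, and by (c) it is conjugate to $(y_{l-1},y_l)$ under $B_l'$. So $y_{l-1}x=y_lx$, contrary to $x\in Y_q$.
\end{proof}

\subsection{Counting orbits}
We need two published results.
\begin{itemize}
\item (Kolay \cite{Ko}.) For $u\ge5$, a finite non-cyclic quotient of $B_u$ has order at least $u!$.
\item (Guralnick and Robinson \cite{GR}.) If a finite group $Q$ has $h$ conjugacy classes and Fitting subgroup $F(Q)$, then $h/\abs Q\le[Q:F(Q)]^{-1/2}$.
\end{itemize}
The second depends on the classification of finite simple groups. From now on, $u=44$. Note that $u!\ge(u/e)^u>16^u$.

\begin{lemma}\label{lem:semireg}
Let $l\ge5$, and let $O$ be a finite $B_{l+u}$-set on which $B_l$ is transitive and $B_l'$ acts non-trivially. Then $\abs O\ge2^l$.
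\end{lemma}

\begin{proof}
Let $Q$ be the permutation group induced on $O$ by the braid group on the last $u$ strands. It centralizes a transitive group, so it acts freely. It is not cyclic, for otherwise the braid relations would make all the $\s_i$ act in the same way. Hence $Q'$ is a non-trivial perfect group, and $Q/F(Q)$ is a non-cyclic quotient of $B_u$. If $Q$ has $h$ conjugacy classes, the two quoted results give $\abs Q/h\ge(u!)^{1/2}>4^u$.

Put $t=\lfloor(l+u)/u\rfloor$, so that $tu>l$. Disjoint blocks of $u$ strands give $t$ commuting conjugates of $Q$, each acting freely. Decompose the permutation module $\C[O]$ into irreducible $Q^t$-modules $V_1\otimes\dots\otimes V_t$, and pick a summand at random, with probability proportional to its dimension. Since $\C[O]$ is a multiple of the regular representation for each factor, $V_i$ is a given irreducible $V$ with probability $(\dim V)^2/\abs Q$. Taking the expected logarithm of the dimension of the summand, and applying the Jensen and Cauchy--Schwarz inequalities, we get
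\[
\log\abs O\ \ge\ t\sum_V\frac{(\dim V)^2}{\abs Q}\log\dim V\ \ge\ t\log\frac{\abs Q}{\sum_V\dim V}\ \ge\ \frac t2\log\frac{\abs Q}{h}\ >\ tu\log2 .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:bound}
If $n\ge u$ and $\Omega$ is not standard, then $k\ge2^n/n^{46}$.
\end{proposition}

\begin{proof}
Let $o_l$ be the number of $B_l$-orbits in $\Omega$, so that $o_n=1$. Let $5\le l<n$ and $r=n-l$, and let $s_l$ be the number of $B_l$-orbits which are invariant under $\s_l$. These are exactly the $B_{l+1}$-orbits which do not split under $B_l$. Hence
\begin{equation}\label{eq:split}
o_l\ge2o_{l+1}-s_l .
\end{equation}

For a $B_l$-orbit $O$, let $\iota(O)$ be the number of $q>l$ with $\s_{l,q}O=O$. The group $B_l^+$ permutes the $B_l$-orbits, and each $\s_{l,q}$ is conjugate to $\s_l$ under $B_l^+$. Therefore $\sum_O\iota(O)=rs_l$.

Suppose $\iota(O)\ge u$. For $q>l$, conjugation by $\s_q$ takes $\s_{l,q}$ to $\s_{l,q+1}$, and fixes $\s_{l,q'}$ if $q'\ne q,q+1$. So there is a $g\in B_l^+$ such that $gO$ is invariant under $\s_{l,l+1},\dots,\s_{l,l+u}$. Together with $B_l$, these elements generate $B_{l+u}$, because $\s_q=\s_{l,q}\s_{l,q+1}\s_{l,q}^{-1}$. Apply Lemma~\ref{lem:semireg} to $gO$. We find that either $B_l'$ fixes $O$ pointwise, or $\abs O\ge2^l$. By Proposition~\ref{prop:fix}, there are at most $(4n+1)k2^{-l}$ such orbits $O$. Consequently,
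\[
rs_l\le u\,o_l+5nrk\,2^{-l}.
\]
Together with \eqref{eq:split}, this gives
\[
(1+u/r)\,o_l\ge2o_{l+1}-5nk\,2^{-l}.
\]

Put $M_l=2^l\binom{n-l+u}{u}o_l$ and $A=\binom{n+u}{u}$. Since $\binom{r+u}{u}=(1+u/r)\binom{r-1+u}{u}$, the last inequality yields $M_l\ge M_{l+1}-5nkA$. Now $M_n=2^n$ and $M_5\le32kA$. Summing over $l$, we obtain
\[
2^n\le(32+5n^2)\,kA\le6n^2k\,\frac{(2n)^{44}}{44!}\le n^{46}k .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}]
The hypotheses give $2^n>n^{46}$, so $n>300$. Let $\Omega=B_n/H$, and let $x$ be the trivial coset. By Proposition~\ref{prop:bound}, $x$ has a neutral set of size at least $n/2+1$. Any two such sets share at least two punctures. So, by Lemma~\ref{lem:merge}, their union $U$ is neutral. The group $H$ permutes the neutral sets of $x$, hence preserves $U$. Thus $N_U\le H\le B_U$.

Suppose also $N_{U'}\le H\le B_{U'}$, with $\abs{U'}\ge n/2+1$. Then $U'$ is neutral, so $U'\subseteq U$. If $U'\ne U$, choose an arc $a$ with endpoints in $U'$, and a disjoint arc $b$ from $U'$ to $U\setminus U'$. Then $\s_a^{-1}\s_b$ lies in $H$ but does not preserve $U'$, a contradiction. This proves uniqueness.

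There are $\binom nd$ sets $U$ of size $n-d$, and each $B_U$ has index $\binom nd$ in $B_n$. The remaining assertions now follow from Proposition~\ref{prop:NU}.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor:conj}
Let $n\ge500$ and $k<\binom n2$. Then
\[
a_k(B_n)=\begin{cases}
1&\text{if } n\nmid k,\\
1+n\sum_{j\mid m}j&\text{if } k=mn.
\end{cases}
\]
\end{corollary}

\begin{proof}
For $n\ge500$ we have $n^{48}<2^n$, so Theorem~\ref{thm:braid} applies. Only $d=0$ and $d=1$ contribute. The group $W_0=\Z$ has one subgroup of each index, and $W_1=\Z^2$ has $\sum_{j\mid m}j$ subgroups of index $m$.
\end{proof}

At $k=\binom n2$, the term $d=2$ adds $\binom n2$ further subgroups. So the range of $k$ in the corollary is best possible.

\begin{example}\label{ex:sharp}
Let $B_n$ act on $\{\pm1\}^n$, with $\s_i$ replacing the coordinates $(x_i,x_{i+1})$ by $(x_{i+1},-x_i)$. The braid relations are immediate. The element $\s_1^{-1}\s_3$ has no fixed point, and $N_U$ contains a conjugate of it whenever $\abs U\ge4$. So, for $n\ge6$, the point stabilizers have index at most $2^n$ and violate the conclusion of Theorem~\ref{thm:braid}.

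For even $n\ge6$, the stabilizer of a partition of the punctures into two equal halves is a counterexample of index $\frac12\binom n{n/2}\sim2^n/\sqrt{2\pi n}$. Thus the exponent $46$ cannot be lowered below $1/2$. We leave open whether $\frac12\binom n{n/2}$ is the exact threshold for large even $n$.
\end{example}

\end{document}
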